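\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maximum Matchings in Linear Expected Time\\ for Every Constant Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chebolu, Frieze and Melsted showed that a maximum matching of a random graph with $n$ vertices and average degree $c$ can be found in expected time $O(n)$ if $c$ exceeds a large constant $c_0$. They left the range $e\le c<c_0$ open. We solve this problem by giving one algorithm that takes expected time $O(n)$ for every $c>0$, uniformly through the critical point $c=e$. It runs the greedy process of Karp and Sipser and then repairs its mistakes in reverse order, each inside a graph of about the size at which it was made. The main step of the analysis shows that large graphs cause few mistakes: for $h\ge n^{0.78}$, the expected number made while at least $h$ edges remain is $O(\sqrt{n/h})$.
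\end{abstract}

\section{Introduction and Results}

A recurring theme in the theory of random graphs is that a problem can be much easier on a typical input than on the worst one. Maximum matching is a standard example. The algorithm of Micali and Vazirani~\cite{MV} takes time $O(m\sqrt n)$ on a graph with $n$ vertices and $m$ edges. Motwani~\cite{Mot} showed that on random graphs of at least logarithmic average degree it needs only time $O(m\log n)$ with high probability (whp). Bast, Mehlhorn, Sch\"afer and Tamaki~\cite{BMST} extended this to all average degrees above a suitable constant. Linear time is a stronger demand. It would not follow even from an almost-linear worst-case bound, such as the one known for bipartite graphs~\cite{flow}.

For constant average degree $c$ the natural starting point is the greedy process of Karp and Sipser~\cite{KS}. It matches a leaf whenever there is one, and a random edge otherwise. The graph that remains when the leaves first run out is called the \emph{core}. Aronson, Frieze and Pittel~\cite{AFP} proved that for $c<e$ the process whp finds a maximum matching. For $c=e$ the core has order $n^{3/5}$, as shown by Budzinski and Contat~\cite{BC}. For $c>e$ it has linear size, and the process misses the optimum by $n^{1/5+o(1)}$ edges~\cite{AFP,FP}. Recovering these edges by ordinary searches for augmenting paths gives a running time of $n^{6/5+o(1)}$.

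Chebolu, Frieze and Melsted~\cite{CFM} accelerated these searches and obtained expected time $O(n)$ when $c$ is at least a large constant $c_0$. They left open whether this is possible for $e\le c<c_0$. Later, Anastos and Frieze~\cite{AF1,AF2} obtained linear expected time for random regular graphs, using another algorithm from~\cite{KS} that contracts vertices of degree two. As far as we know, the question for Erd\H{o}s--R\'enyi graphs has remained open.

In this paper we answer it for all $c$. We do not accelerate the searches, but perform most of them in much smaller graphs. Our tracking of the degrees borrows from the work of Einarsson, Lengler, Mousset, Panagiotou and Steger~\cite{ELMPS} on the connectivity of Achlioptas processes. To follow a process beyond the range of the differential equation method, they cut its late stages into blocks in which the relevant quantities shrink by a constant factor. Almost all rounds in a block are of a simple \emph{regular} kind, every type of object dies out at its own \emph{extinction rate}, and the errors of the blocks form a convergent series. We use regular rounds and extinction rates in the analysis, and the blocks of our algorithm resemble theirs. A block in which the number of edges falls from $h$ to $h/2$ will need $O(\sqrt{n/h})$ augmentations, each costing $O(h)$, and the costs $O(\sqrt{nh})$ add up to $O(n)$.

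The main difficulty is that a mistake may become visible only much later. Most unmatched vertices arise near the end of the process, and we must show that they are not caused by early choices. For this we prove that the intermediate graphs have almost perfect matchings, although their average degree tends to two. Frieze and Pittel~\cite{FP} proved such a result for average degree bounded away from two. Like them, we combine the greedy matching with the exclusion of small Tutte-type obstructions. To deal with large obstructions we use the random choices of the process itself.

\paragraph{Outline} The next subsection describes the algorithm and states the main result. Section~\ref{sec:rates} follows the degrees through the process, and Section~\ref{sec:late} bounds the number of unmatched vertices block by block. The estimates in these two sections are close to those of~\cite{AFP}. We prove them in full because we need uniformity in $c$ and cannot afford logarithmic losses. Section~\ref{sec:barriers} treats the obstructions and proves the main result. Section~\ref{sec:examples} applies it to two other models.

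\subsection{Greedy matching with checkpoints}

Let $G$ be a graph, and let $G_0$ be $G$ without its isolated vertices. The \emph{$\KS$-process} proceeds in rounds $i=0,1,\dots$ until $G_i$ is empty. If $G_i$ has a leaf, then round $i$ is a \emph{leaf round}, and it chooses a uniformly random leaf $u$ with its edge $uw$. Otherwise it is a \emph{free round}, and it chooses a uniformly random edge $uw$. We obtain $G_{i+1}$ by deleting $u$ and $w$, and then all vertices that have become isolated. The latter vertices are \emph{lost}.

The chosen edges form a matching. Each round lowers the matching number by one or two, and in the second case we call the round a \emph{mistake}. A leaf round is never a mistake, since a pendant edge lies in some maximum matching.

Let $i_0$ be the first $i$ for which $G_i$ has no leaf. If $G_{i_j}$ is not empty, let $i_{j+1}$ be the first $i>i_j$ for which $G_i$ has no leaf and $e(G_i)\le e(G_{i_j})/2$. The graphs $G_{i_j}$ are the \emph{checkpoints}, and the rounds $i_j\le i<i_{j+1}$ form \emph{block} $j$. The algorithm \Repair{} has three steps.
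\begin{enumerate}
\item Run the $\KS$-process and store the checkpoints. Set $M=\emptyset$.
\item Go through the blocks from last to first. For block $j$, add its chosen edges to $M$, and then augment $M$ inside $G_{i_j}$ until no augmenting path is left.
\item Add the edges chosen before round $i_0$, and return $M$.
\end{enumerate}

We work on a unit-cost RAM that can draw random indices, and the input is given by adjacency lists.

\begin{theorem}\label{thm:main}
\Repair{} returns a maximum matching of every graph. Moreover, for all $0<c_1\le c_2$ there is a constant $C$ with the following property. Let $n$ be sufficiently large, let $c\in[c_1,c_2]$, and let the input be $G(n,c/n)$ or $G(n,m)$ with $m=\lfloor cn/2\rfloor$.
\begin{enumerate}
\item[(a)] The expected running time of \Repair{} is at most $Cn$.
\item[(b)] For every $h\ge n^{0.78}$, the expected number of mistakes $i$ with $e(G_i)\ge h$ is at most $C\sqrt{n/h}$.
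\item[(c)] The expected number of all mistakes is at most $Cn^{0.21}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The parameter $c$ may depend on $n$, so the theorem covers every sequence $c\to e$. For fixed $c>e$, part (c) is weaker than the bound in~\cite{AFP}; we need it only in this uniform version. No attempt is made to optimize constants or the exponents $0.78$ and $0.21$.
\end{remark}

Parts (b) and (c) are linked to the running time by the following observation.

\begin{lemma}\label{lem:time}
On a graph with $n$ vertices and $m$ edges, \Repair{} finds a maximum matching in time $O\big(n+m+\sum_i e(G_i)\big)$, where the sum is over the mistakes.
\end{lemma}

\begin{proof}
After block $j$ has been treated, $M$ is a maximum matching of $G_{i_j}$. There are no mistakes before round $i_0$, so the output is a maximum matching.

Step 1 takes time $O(n+m)$ if the current edges and leaves are kept in arrays, because the sizes of the checkpoints decrease geometrically. If block $j$ contains $a_j$ mistakes, then exactly $a_j$ augmentations are needed in $G_{i_j}$. Edmonds' search~\cite{Edm}, with the set union structure of Gabow and Tarjan~\cite{GT}, finds an augmenting path or shows that there is none in linear time. Thus block $j$ costs $O((1+a_j)e(G_{i_j}))$. Finally, each mistake $i$ in block $j$ is a free round, so $e(G_i)>e(G_{i_j})/2$.
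\end{proof}

\subsection{Notation and Prerequisites}

Implicit constants depend only on $c_1$ and $c_2$, and $\tO(\cdot)$ also hides a fixed power of $\log n$. An event holds \emph{with very high probability} (wvhp) if it fails with probability $n^{-\omega(1)}$. We write $\Delta Z_i=Z_{i+1}-Z_i$, and $\EE_i$ for expectation given the $i$th member $\cF_i$ of a filtration. Freedman's inequality~\cite{Fre} has the following consequence.

\begin{lemma}\label{lem:freedman}
Let $(Z_i)$ be adapted, and let $\mathcal I$ be a set of indices with $\{i\in\mathcal I\}\in\cF_i$. Suppose that always $|\Delta Z_i|\le b$ for $i\in\mathcal I$ and $\sum_{i\in\mathcal I}\EE_i(\Delta Z_i)^2\le V$, where $b$ and $V$ are deterministic. Then wvhp, for all $j$,
\[
\Big|\sum_{i\in\mathcal I,\ i<j}(\Delta Z_i-\EE_i\Delta Z_i)\Big|\le(\sqrt V+b)\log^2n .
\]
\end{lemma}

In particular, a binomial variable with mean $\lambda$ is wvhp within $(\sqrt\lambda+1)\log^2n$ of $\lambda$. The \emph{deficiency} $\df(G)$ is the number of vertices missed by a maximum matching of $G$. The Tutte--Berge formula~\cite{LP} states that
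\[
\df(G)=\max_{S\subseteq V(G)}\big(\#\{\text{components of $G-S$ of odd order}\}-|S|\big).
\]

Until the proof of Theorem~\ref{thm:main}, the input is the multigraph with $m=\Theta(n)$ labelled edges whose $2m$ endpoints are independent and uniform in $[n]$. It is simple with probability $\Omega(1)$, and conditioned on this it is $G(n,m)$. A loop contributes two to the degree, and loops and double edges count as cycles. If a free round chooses a loop, then its vertex is deleted and counts as lost. A \emph{configuration multigraph} with given degrees is obtained by pairing the half-edges uniformly at random.

Let $Y_k=Y_k(i)$ be the number of vertices of degree $k\ge1$ in $G_i$. We omit $i$ when possible, and we set
\begin{gather*}
X=Y_1,\qquad H=\sum_kkY_k,\qquad W_r=\sum_kk(k-1)\cdots(k-r+1)Y_k,\qquad z=\sqrt{H/n},\\
q_k=kY_k/H,\qquad \nu=W_2/H,\qquad \mu=W_3/H,\qquad \theta=\nu q_2 .
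\end{gather*}
Note that $z=O(1)$ and $\nu\le1+\mu$. The parameter $\theta$ is roughly the expected number of new leaves in a leaf round. There are at most $n$ rounds, and $H$ decreases in each of them. Summing over the rounds therefore gives
\begin{equation}\label{eq:sums}
\sum\frac1H=O(\log n),\qquad \sum\frac zH=O(1),\qquad \sum_{H\ge n^{0.6}}\frac1{(zH)^2}=O(n^{-0.2}).
\end{equation}

\section{Extinction Rates in the $\KS$-process}\label{sec:rates}

In this section we show that vertices of degree three die out like $H^{3/2}$, and those of larger degree at least as fast as $H^2$. We deduce that $\theta$ stays below one by a margin of order $z^2$.

The initial degrees are independent Poisson variables with mean $2m/n$, conditioned on having sum $2m$. This condition has probability $\Omega(n^{-1/2})$. Hence wvhp
\begin{equation}\label{eq:start}
G_0\text{ has maximum degree at most }\log n,\quad W_3(0),W_4(0)=O(n),\quad Y_3(0)=\Omega(n).
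\end{equation}
The \emph{record} of a round consists of the choice made and of the deleted edges, with their labels and endpoints. Let $\cF_i$ be generated by the initial degrees and the records of the rounds before $i$. It determines the degrees of $G_i$. The following Markov properties go back to~\cite{KS,AFP}.

\begin{lemma}\label{lem:markov}
\begin{enumerate}
\item[(a)] Given $\cF_i$, the graph $G_i$ is a configuration multigraph.
\item[(b)] $\Pr[G_i=G']$ depends only on the set of edge labels of $G'$ and on the truncated degrees $\min\{\deg_{G'}(x),2\}$, $x\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The input is recovered from $G_i$ by inserting the recorded edges. If we replace $G_i$ by any multigraph with the same labels and truncated degrees, then the sets of leaves and the numbers of edges in all earlier rounds are unchanged. The same records therefore occur with the same probability. Since all inputs are equally likely, (b) follows by summing over the records. Part (a) follows by fixing the records and the degrees.
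\end{proof}

A vertex is \emph{involved} in a round if it is incident with a deleted edge. A round is \emph{regular} if the deleted edges form a path and all involved vertices have degree two, except for the leaf $u$ in a leaf round. A regular leaf round does not change $X$, and a regular free round changes $X$ from $0$ to $2$. If all degrees are at most $\log n$, then in every round $|\Delta X|\le\deg u+\deg w\le2\log n$ and $|\Delta H|\le4\log n$.

\begin{lemma}\label{lem:round}
Suppose that $G_i$ has maximum degree at most $\log n$. Let $\chi=1$ in a leaf round and $\chi=2$ in a free round. Up to additive errors $\tO(1/H)$, the following statements hold.
\begin{enumerate}
\item[(a)] $\EE_i\Delta H=-2(1+\chi\nu)$ and $\EE_i\Delta Y_3=-\chi\big((1+\nu)q_3-\nu q_4\big)$. For $r=3,4$ we have $\EE_i\Delta W_r\le-\chi r(1+\nu)W_r/H$.
\item[(b)] In a leaf round, $\EE_i\Delta X=\theta-1-(1+\nu)q_1$.
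\item[(c)] $\EE_i\big[(\deg u+\deg w)^2\,\one\{\text{round $i$ is not regular}\}\big]=O(q_1+\mu)$.
\end{enumerate}
Moreover, without such an error,
\begin{enumerate}
\item[(d)] the expected number of vertices lost in round $i$ is $O\big((1+\mu)^2(X+1)/H\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:markov}(a) we may expose the round by drawing half-edges one at a time. Draw them with replacement instead. This makes no difference unless a draw hits a vertex that is already involved, which has probability $\tO(1/H)$. All quantities in (a)--(c) are $\tO(1)$, so we may use the following model. The degree $I$ of $u$ is $1$ in a leaf round and has law $(q_k)$ in a free round. The degree $J$ of $w$ has law $(q_k)$. A further $T=I+J-2$ vertices lose one edge each, and their degrees $J_1,\dots,J_T$ have law $(q_k)$. All draws are independent, and $\EE T=\chi\nu$.

In this model $\Delta H=-2(T+1)$ and
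\[
\Delta Y_k=-\one\{I=k\}-\one\{J=k\}+\sum_{t\le T}\big(\one\{J_t=k+1\}-\one\{J_t=k\}\big).
\]
This gives (b) and the first two claims of (a). Deleting a vertex whose degree has law $(q_k)$ lowers $W_r$ by at least $rW_r/H$ on average. Removing one edge from such a vertex lowers it by exactly $rW_r/H$ on average. This proves the rest of (a).

For (c), the event $\max\{I,J\}\ge3$ contributes at most $8\sum_{k\ge3}k^2q_k=O(\mu)$. Otherwise $T\le2$, and the round is regular unless one of $J,J_1,\dots,J_T$ differs from two. This has probability $O(q_1+\mu)$.

For (d) we use the actual round, and we may assume $H\ge10$. A loop is chosen with probability at most $\nu/(H-1)$. Otherwise let $T=\deg u+\deg w-2$. A lost vertex is either a leaf paired with one of the $T$ other half-edges at $u$ and $w$, or it is paired with at least two of them. Given the chosen edge, the expected number of such vertices is at most
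\[
\frac{TX}{H-3}+\frac{T^2W_2}{(H-3)(H-5)} .
\]
The claim follows since $\EE_iT^2=O(\sum_kk^2q_k)=O(1+\mu)$ and $W_2\le(1+\mu)H$.
\end{proof}

\begin{lemma}\label{lem:rates}
Wvhp, whenever $H\ge n^{0.6}$ we have $W_3=O(zH)$, $W_4=O(z^2H)$ and $Y_3=\Omega(zH)$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:start}, and consider only rounds with $H\ge n^{0.6}$. Let $(Z,r)$ be one of $(W_3,3)$, $(W_4,4)$ and $(Y_3,3)$, and put
\[
\hat Z=\frac Z{z^{r-2}H}=n^{r/2-1}ZH^{-r/2}.
\]
Expanding $H^{-r/2}$ and using Lemma~\ref{lem:round}(a), we get
\[
\EE_i\Delta\hat Z=\frac{\EE_i\Delta Z+r(1+\chi\nu)Z/H}{z^{r-2}H}+\tO\big((zH)^{-2}\big).
\]
Inserting the estimates for $\EE_i\Delta Z$ yields
\begin{equation}\label{eq:hat}
\EE_i\Delta\hat W_r\le\tO\big((zH)^{-2}\big),\qquad
\EE_i\Delta\hat Y_3\ge-\frac{3(\chi-1)}H\hat Y_3-\tO\big((zH)^{-2}\big).
\end{equation}
The variable $Z$ changes only if a vertex of degree at least $r$ is involved. While $\hat W_r=O(1)$ this has probability $\tO(z^{r-2})$, and then
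\begin{equation}\label{eq:hatvar}
|\Delta\hat Z|=\tO(n^{-0.2}),\qquad \EE_i(\Delta\hat Z)^2=\tO\big((zH)^{-2}\big).
\end{equation}
Apply Lemma~\ref{lem:freedman} to the rounds before $\hat W_r$ first exceeds $\hat W_r(0)+1$. By \eqref{eq:sums}, wvhp $\hat W_r$ increases by at most $\tO(n^{-0.1})$ in these rounds. It thus never exceeds $\hat W_r(0)+1$, which proves the upper bounds.

For the lower bound we first control the free rounds. Round $i+1$ can be free only if $X(i)\le2\log n$ and round $i$ is not regular. While $\hat W_3=O(1)$, Lemma~\ref{lem:round}(c) bounds the conditional probability of this by $O(z)$. By \eqref{eq:sums} and Lemma~\ref{lem:freedman}, wvhp $\sum_i\one\{\text{round $i+1$ is free}\}/H(i)=O(1)$. Since $H(i+1)\ge H(i)/2$, wvhp
\[
\Pi_i:=\prod_{t<i,\ t\text{ free}}\big(1-3/H(t)\big)^{-1}=O(1).
\]
Now $\Pi_{i+1}$ is $\cF_i$-measurable. As long as $\Pi$ and $\hat W_3$ obey their bounds, \eqref{eq:hat} shows that $\Pi\hat Y_3$ has drift at least $-\tO((zH)^{-2})$, and its increments satisfy \eqref{eq:hatvar}. Lemma~\ref{lem:freedman} gives $\Pi\hat Y_3\ge\hat Y_3(0)-o(1)$ throughout, wvhp.
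\end{proof}

Let $H'=H-X$. If $H'>0$, put
\[
\sigma=\sum_{k\ge3}kY_k/H',\qquad \rho=\sum_{k\ge3}k(k-2)Y_k/H'.
\]
Then $\nu=(1+\rho)H'/H$ and $q_2=(1-\sigma)H'/H$, so
\begin{equation}\label{eq:theta}
\theta=(H'/H)^2\big(1+(\rho-\sigma)-\rho\sigma\big).
\end{equation}
Only vertices of degree at least four contribute to $\rho-\sigma$. In particular, we always have $\theta\le1+W_4/H$.

\begin{lemma}\label{lem:theta}
There is a constant $\eta>0$ such that wvhp $\theta\le1-\eta z^2$ whenever $H\ge n^{0.6}$.
\end{lemma}

\begin{proof}
Fix $i$, and condition on the labels and truncated degrees of $G_i$. They determine $H$, $H'$ and the number $v$ of vertices of degree at least two. On the event of Lemma~\ref{lem:rates} we have $\nu\le K_0$ for a constant $K_0$, and $H'-2v=\Theta(zH)$ because $Y_3\le H'-2v\le W_3$. If $v\le H/(4K_0)$, then on this event $\theta\le1/2$, which suffices. So we may assume that $v=\Theta(H)$ and $H'-2v=\Theta(zH)$.

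By Lemma~\ref{lem:markov}(b), the degrees of the $v$ vertices are independent variables with law
\[
\pi_k=\frac{\zeta^k}{k!\,(e^\zeta-1-\zeta)},\qquad k\ge2,
\]
conditioned on having sum $H'$. We choose $\zeta$ so that their mean is $H'/v$. The mean is increasing and unbounded in $\zeta$, and equals $2+\zeta/3+O(\zeta^2)$ near zero. Hence $\zeta=\Theta(z)$.

The conditioning has probability $\Omega(n^{-1/2})$. Indeed, each variable has variance $\Theta(\zeta)$ and third absolute central moment $O(\zeta)$, and $v\zeta\to\infty$. By the central limit theorem, the sum takes some value on either side of its mean $H'$ with probability $\Omega(n^{-1/2})$. Its law is log-concave, as $(\pi_k)$ is, so the same bound holds at $H'$.

It follows that wvhp $Y_k=v\pi_k+\tO(\sqrt{v\pi_k}+1)$ for $2\le k\le\log n$, and that there are no larger degrees. Replacing each $Y_k$ by $v\pi_k$ therefore changes $\sigma$ and $\rho$, which are $O(z)$, by $\tO(\sqrt{z/H})$. It changes $\rho-\sigma$ by $\tO(z/\sqrt H)$. The last factor in \eqref{eq:theta} thus changes by $\tO(z/\sqrt H)=o(z^2)$. After the replacement it equals
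\[
\frac{\zeta e^\zeta}{e^\zeta-1}\cdot\frac{\zeta}{e^\zeta-1}=\Big(\frac{\zeta/2}{\sinh(\zeta/2)}\Big)^2=1-\Omega(z^2).
\]
A union bound over $i$ completes the proof.
\end{proof}

Fix a sufficiently large constant $K$. We call a degree sequence \emph{typical} if its maximum is at most $\log n$ and
\begin{align*}
&W_3\le KzH,\quad Y_3\ge zH/K,\quad \theta\le1-\eta z^2 &&\text{if }H\ge n^{0.6},\\
&W_3\le Kn^{0.4},\quad W_4\le Kn^{0.2} &&\text{if }H<n^{0.6}.
\end{align*}
Since $W_3$ and $W_4$ never increase, Lemmas~\ref{lem:rates} and~\ref{lem:theta} show that wvhp all graphs $G_i$ have typical degree sequences.

\section{Late Stages of the $\KS$-process}\label{sec:late}

We now turn to the rounds from $i_0$ on. We need a rough bound on the total loss, a lower bound on the number of free rounds, and a sharper bound on the loss in one block.

\begin{lemma}\label{lem:rough}
Wvhp the following statements hold.
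\begin{enumerate}
\item[(a)] $X(i)\le n^{0.202}$ for all $i\ge i_0$, and at most $n^{0.21}$ vertices are lost from round $i_0$ on.
\item[(b)] Let $i\ge i_0$ and $h=H(i)\ge n^{0.77}$. Then at least $h^2/(n\log^3n)$ of the rounds $t\ge i$ with $H(t)>h/2$ are free.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (a).} Let $\gamma=n^{-0.201}$, and suppose that the degrees are typical and $X\ge1/\gamma$. By Lemma~\ref{lem:round}(b) and (c),
\[
\EE_i\Delta X+\gamma\,\EE_i(\Delta X)^2\le\theta-1-q_1/2+O(\gamma\mu).
\]
If $H\ge n^{0.6}$, the right side is at most $-\eta z^2+O(\gamma z)<0$, since $z\ge n^{-0.2}$. If $H<n^{0.6}$, it is at most $(W_4-X/2+O(\gamma W_3))/H<0$. As $\gamma|\Delta X|\le1$, we conclude that $\EE_ie^{\gamma\Delta X}\le1$.

We have $X(i_0)=0$, and whenever $X$ crosses $1/\gamma$ upwards it lands below $2/\gamma$. By optional stopping, the probability that it then reaches $n^{0.202}$, before it falls below $1/\gamma$ or the degrees cease to be typical, is at most $\exp(2-n^{0.001})$. A union bound over the crossings proves the first claim.

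While $X\le n^{0.202}$, a round loses $\tO(n^{0.202}/H)$ vertices in expectation by Lemma~\ref{lem:round}(d), and it never loses more than $2\log n$. The second claim follows from \eqref{eq:sums} and Lemma~\ref{lem:freedman}.

\smallskip\noindent
\emph{Proof of (b).} By Lemma~\ref{lem:freedman}, wvhp the sum of $\Delta X-\EE_t\Delta X$ over the leaf rounds $t$ of any interval is $\tO(\sqrt n)$. Assume this, part (a), and that all degree sequences are typical. There are at least $h/(8\log n)$ rounds $t\ge i$ with $H(t)>h/2$. If the claim fails, then at least $h/(9\log n)$ of them are leaf rounds, and in each of these $\EE_t\Delta X\le-\eta h/(3n)$. The total change of $X$ is then at most
\[
-\frac{\eta h^2}{27n\log n}+\frac{2h^2}{n\log^2n}+\tO(\sqrt n).
\]
Since $h^2/n\ge n^{0.54}$, this is less than $-n^{0.202}$, contradicting (a).
\end{proof}

Let $\cG$ be the event that all degree sequences are typical and the statements of Lemma~\ref{lem:rough} hold. Write $h_j=H(i_j)$, and let $L_j$ be the number of vertices lost in block $j$. Call block $j$ \emph{large} if $h_j\ge n^{0.78}/5$. Applying Lemma~\ref{lem:rough}(b) at the first time with $H\le h_j/2$, we see that
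\begin{equation}\label{eq:ratio}
\text{on $\cG$, every large block satisfies }h_j/5\le h_{j+1}\le h_j/2 .
\end{equation}

\begin{lemma}\label{lem:block}
If block $j$ is large, then $\EE[L_j\one_{\cG}\mid\cF_{i_j}]=O\big(\sqrt{n/h_j}\big)$.
\end{lemma}

\begin{proof}
Condition on $\cF_{i_j}$, and write $h=h_j$ and $z=\sqrt{h/n}$. Stop when the block ends, when the degrees are not typical, or when $H<h/5$. On $\cG$ we stop at the end of the block. Put $V=(X-1)^2$, so that $V=1$ at the start.

In a leaf round before stopping, Lemma~\ref{lem:round} gives $\EE_i\Delta X\le-\eta z^2/6$ and $\EE_i(\Delta X)^2=O(z+X/h)$. Since $1/h=o(z^2)$,
\begin{equation}\label{eq:lyap}
\EE_i\Delta V=2(X-1)\EE_i\Delta X+\EE_i(\Delta X)^2\le-\eta z^2X/4+O(z).
\end{equation}
In a free round $X=0$, and $V$ does not change if the round is regular. By Lemma~\ref{lem:round}(c), the upper bound in \eqref{eq:lyap} holds in this case too.

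There are at most $h$ rounds before stopping, and $V\ge0$. Summing \eqref{eq:lyap} over these rounds gives $\EE\sum X=O(h/z)$. By Lemma~\ref{lem:round}(d), their expected loss is $O(\EE\sum(X+1)/h)=O(1/z)$.
\end{proof}

\section{Barriers and Proof of Theorem~\ref{thm:main}}\label{sec:barriers}

It remains to bound the deficiency of the checkpoints. We show that a nontrivial obstruction to a perfect matching contains many edges that the process should not choose. If such obstructions persisted through a block, then the free rounds would choose too many of these edges.

Let $G$ be a multigraph and $\ell>0$. An \emph{$\ell$-barrier} is a pair $(S,\cK)$, where $S\subseteq V(G)$ and $\cK$ is a set of components of $G-S$, each of odd order and with at most $\ell$ edges. We call these components the \emph{members}, and we write $U$ for the set of their vertices. The \emph{value} of the barrier is $|\cK|-|S|$. Let $\Phi_\ell(G)\ge0$ be the largest value, and call a barrier \emph{optimal} if it attains it. By the Tutte--Berge formula,
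\begin{equation}\label{eq:tb}
\df(G)\le\Phi_\ell(G)+e(G)/\ell .
\end{equation}
An edge is \emph{wasteful} for a barrier if it has an endpoint in $S$ and none in $U$.

\begin{lemma}\label{lem:monotone}
Suppose that a round turns $G$ into $G'$ and loses $\lambda$ vertices. Then $\Phi_\ell(G')+\lambda\ge\Phi_\ell(G)$. The inequality is strict if the chosen edge is wasteful for some optimal barrier.
\end{lemma}

\begin{proof}
Take an optimal barrier, delete $u$ and $w$, and remove them from $S$. At most one member meets $\{u,w\}$, and the others remain components.

Suppose first that $u\ne w$. If both lie in one member, then the rest of that member has a component of odd order, which replaces it. If exactly one lies in a member, then the other lies in $S$, and dropping the member leaves the value unchanged. If neither lies in $U$, then the value increases by $|S\cap\{u,w\}|$. If $u=w$, then $u$ is lost, which compensates for dropping its member if it has one. Finally, deleting an isolated vertex lowers the value by at most one.
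\end{proof}

A member is \emph{trivial} if it is a single vertex without loops. A barrier is \emph{reduced} if every vertex of $S$ has neighbours in at least two members, and every nontrivial member has minimum degree at least two as a multigraph of its own.

An optimal barrier with $|U|$ minimal is reduced. Indeed, a vertex of $S$ that is adjacent to at most one member could be dropped together with that member. Next, suppose that $x$ has degree one in its member $A$, with neighbour $y$. Then we could move $y$ to $S$, and replace $A$ by $\{x\}$ and a component of $A-\{x,y\}$ of odd order. Each of these operations either increases the value, or preserves it and shrinks $U$.

The \emph{body} of a barrier is the subgraph formed by all edges with an endpoint in $U$. Call a subgraph $B$ of $G$ \emph{thin} if it has minimum degree at least two and the following property: on every path of $B$ whose vertices all have degree two in $B$, either all odd-numbered or all even-numbered vertices have degree two in $G$. Let $\cyc(G)$ be the number of components of $G$ that are cycles.

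\begin{lemma}\label{lem:body}
Let $G$ have minimum degree at least two. Then the body $B$ of a reduced barrier is thin. If all components of $B$ are cycles, then the barrier has value at most $\cyc(G)$.
\end{lemma}

\begin{proof}
The vertex set of $B$ is $U\cup S$. Vertices of $U$ have the same degree in $B$ as in $G$. The set $S$ is independent in $B$, and its vertices have degree at least two in $B$.

Consider a path or cycle in $B$ whose vertices all have degree two in $B$. If it meets a nontrivial member, then it lies inside that member, because both edges at such a vertex belong to the member. Otherwise it alternates between $S$ and trivial members. Hence $B$ is thin. Moreover, a cycle component of $B$ is either a member that is a cycle component of $G$, or it alternates and contributes zero to the value.
\end{proof}

The next lemma is the central step. Fix $\eps=10^{-7}$.

\begin{lemma}\label{lem:dichotomy}
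Let $G$ be a configuration multigraph with a typical degree sequence, minimum degree at least two, and $H\ge n^{0.77}$. Let $\ell\le\eps H$. Then $\EE\cyc(G)=O(1/z)$, and with probability $1-O(n^{-1/4})$ one of the following holds:
\begin{enumerate}
\item[(i)] $\Phi_\ell(G)\le\cyc(G)$;
\item[(ii)] some optimal $\ell$-barrier has at least $z^3Hn^{-0.003}$ wasteful edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\lfloor z^2Hn^{-0.002}\rfloor$ and $f=zs/\log^2n$. We will use that $z^4H\ge n^{0.31}$ and $zs\ge n^{0.42}$.

\smallskip\noindent
\emph{Step 1: cycles.} Since $2Y_2\le H-3Y_3$, we have $2Y_2/(H-1)=1-\Omega(z)$. Therefore
\[
\EE\cyc(G)\le\sum_{k\ge1}\frac1{2k}\Big(\frac{2Y_2}{H-1}\Big)^k=O\big(\log(2+1/z)\big).
\]
This proves the first claim. Suppressing the vertices of degree two induces a pairing of the other half-edges, and this pairing is uniform by symmetry. As all degrees are at most $\log n$, its expected number of cycles of length below $100$ is $\tO(1)$. By Markov's inequality, with probability $1-O(n^{-1/4})$,
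\begin{equation}\label{eq:cycles}
\text{at most $n^{0.3}$ cycles of $G$ have fewer than $100$ vertices of degree $\ge3$.}
\end{equation}

\smallskip\noindent
\emph{Step 2: small bodies.} We claim that with probability $1-O(n^{-1/4})$, every connected thin subgraph with at most $s$ edges is a cycle.

Consider such a subgraph $B$ with $t\ge1$ more edges than vertices. It has $a\le2t$ vertices of degree at least three in $B$, joined by $b=a+t$ paths, some of which may be closed. For $k\ge3$ there are at most $W_3\log^{k-3}n$ ways to choose a vertex together with $k$ of its half-edges. Hence the $a$ vertices and their $2b$ half-edges can be chosen in at most $W_3^a(2\log n)^{2b}/a!$ ways. These half-edges can be paired as ends of paths in at most $(2b)^b$ ways.

Suppose that a path has $k$ inner vertices. An inner vertex, with its entering and leaving half-edge, can be chosen in $W_2=\nu H$ ways, and in $2Y_2=q_2H$ ways if it must have degree two in $G$. Since $B$ is thin and $\nu\ge1$, there are at most $2\nu\theta^{\lfloor k/2\rfloor}H^k$ choices for the interior. Each of the at most $s$ prescribed edges contributes a factor of at most $1/(H-2s)$ to the probability that $B$ is present. Now $\theta\le1-\eta z^2$ and $s/H=o(z^2)$, so the total weight of this path is
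\[
O\big(e^{-\eta z^2k/3}/H\big).
\]
We sum over the lengths of the $b$ paths in one of two ways. We can sum the geometric series, or we can use that there are at most $\binom sb\le(es/t)^b$ possible length vectors. The result is at most $(O(w/H))^b$, where $w=\min\{z^{-2},s/t\}$.

We have $b^b/a!\le e^b(3t)^t$, $W_3\le KzH$ and $zw\le1/z$. The expected number of subgraphs with a given $t$ is therefore at most
\[
\sum_{a\le2t}\Big(\tO\Big(\frac{tw}H\Big)\Big)^t(zw)^a
\le\Big(\tO\Big(\frac{tw}{z^2H}\Big)\Big)^t
\le\Big(\tO\big(\min\{tn^{-0.31},\,n^{-0.002}\}\big)\Big)^t ,
\]
with implicit factors independent of $t$. Use the first term of the minimum for $t\le200$ and the second for $t>200$. The sum over $t$ is $O(n^{-1/4})$, as claimed.

\smallskip\noindent
\emph{Step 3: large bodies.} We claim that the following event has probability $e^{-\Omega(zs)}$: \eqref{eq:cycles} holds, and there is a reduced $\ell$-barrier of nonnegative value with more than $s$ edges in its body and at most $f$ wasteful edges.

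Take such a barrier. Let $F$ be the set of wasteful edges, and let $m'=H/2-|F|\ge0.4H$. Let $I$ be the set of vertices that are trivial members. Group the nontrivial members greedily into classes $R_1,\dots,R_Q$, possibly empty, where $Q=1/\eps$ and each class spans at most $2\eps H$ edges. Let $R_0=V(G)\setminus(U\cup S)$. Every edge outside $F$ either joins $U$ to $S$ or lies inside one of $R_0,\dots,R_Q$. Denote the numbers of these edges by $e_*$ and $e_0,\dots,e_Q$, and put
\[
p=\frac{e_*}{m'},\qquad y_j=\sqrt{\frac{e_j}{m'}},\qquad x=p+\sum_{j=1}^Qy_j^2=1-y_0^2 .
\]
Then $x\ge s/H$, and $y_j\le\sqrt{5\eps}\le10^{-3}$ for $j\ge1$.

Fix $F$, as a set of pairs of half-edges, and fix the numbers $e_*,e_0,\dots,e_Q$. A \emph{labelling} assigns each vertex to one of $I,S,R_0,\dots,R_Q$. At each vertex of $R_1,\dots,R_Q$ it also specifies which half-edges stay inside the class, and there must be at least two of them. This determines the role of every half-edge outside $F$. If the labelling agrees with the fixed numbers, then by Stirling's formula the pairing realizes it with probability at most
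\[
\frac{e_*!\,\prod_{j=0}^Q(2e_j-1)!!}{(2m'-1)!!}\le n^{O(1)}\Big(\frac p2\Big)^{e_*}\prod_{j=0}^Qy_j^{2e_j}.
\]
Apart from the factor $n^{O(1)}$, this is a product of weights of the half-edges outside $F$. The weight is $\sqrt p/2$ for a half-edge from $U$ to $S$, it is $\sqrt p$ for a half-edge at $S$, and it is $y_j$ for a half-edge that stays inside $R_j$.

Next we use that the value is nonnegative. Let $N$ be the number of vertices in $R_1,\dots,R_Q$ that have degree at least three in $G$. Every nontrivial member contains a cycle, so by \eqref{eq:cycles} there are at most $n^{0.3}+N/100$ such members. Hence
\[
2^{n^{0.3}}\cdot2^{|I|-|S|+N/100}\ge1 .
\]
We multiply the probability bound by this quantity and sum over all labellings, now ignoring whether they agree with the fixed numbers. Apart from the factor $n^{O(1)}2^{n^{0.3}}$, the sum is a product over the vertices. A vertex of degree $d$ that is not incident with $F$ contributes
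\[
Z_d=2\Big(\frac{\sqrt p}2\Big)^d+\frac{p^{d/2}}2+2^{\one\{d\ge3\}/100}\sum_{j=1}^Q\sum_{k=2}^d\binom dky_j^k\Big(\frac{\sqrt p}2\Big)^{d-k}+y_0^d .
\]
The weights were chosen so that $Z_2=1$.

Let $d\ge3$ and $\alpha=p/x\in[0,1]$. The first two terms of $Z_d$ and the terms with $k=2$, taken without the factor $2^{1/100}$, add up to $x^{d/2}g_d(\alpha)$, where
\[
g_d(\alpha)=\Big(2^{1-d}+\frac12\Big)\alpha^{d/2}+\binom d22^{2-d}(1-\alpha)\alpha^{d/2-1}.
\]
We have $g_d\le7/8$ for all $d\ge3$. Indeed,
\[
g_3=\tfrac32\sqrt\alpha\,\big(1-\tfrac\alpha2\big)\le\sqrt{\tfrac23},\qquad
g_4=\tfrac32\alpha-\tfrac78\alpha^2\le\tfrac9{14},
\]
and $g_d\le\frac9{16}+\frac54\cdot\frac14=\frac78$ for $d\ge5$. The terms with $k\ge3$ add up to at most
\[
\sum_{j=1}^Q\binom d3y_j^3\Big(y_j+\frac{\sqrt p}2\Big)^{d-3}\le10^{-3}x\binom d3\Big(\frac34\Big)^{d-3}\le0.017x .
\]
Since $y_0^d\le1-x$, we obtain
\[
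Z_d\le2^{1/100}\cdot0.892\,x+1-x\le1-x/10 .
\]

A vertex incident with $F$ lies in $S$ or $R_0$, so it contributes at most $2$. At least $Y_3-2f=\Omega(zH)$ vertices of degree three are not incident with $F$. There are at most $n^{O(1)}H^{2f}$ choices for $F$ and the edge numbers. The probability of our event is thus at most
\[
n^{O(1)}H^{2f}\,2^{2f+n^{0.3}}\Big(1-\frac s{10H}\Big)^{\Omega(zH)}=e^{-\Omega(zs)} .
\]

\smallskip\noindent
\emph{Conclusion.} Suppose that \eqref{eq:cycles} and the statement of Step 2 hold, and that the event of Step 3 does not occur. Take a reduced optimal barrier. If its body has at most $s$ edges, then Lemma~\ref{lem:body} and Step 2 give (i). Otherwise it has more than $f\ge z^3Hn^{-0.003}$ wasteful edges, which is (ii).
\end{proof}

We do not exclude alternative (ii) directly. It is enough that it cannot hold in most free rounds of a block.

\begin{lemma}\label{lem:def}
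There is an event $\cG'\subseteq\cG$ that holds wvhp and has the following property. If block $j$ is large, then
\[
\EE\big[\df(G_{i_j})\one_{\cG'}\mid\cF_{i_j}\big]=O\big(\sqrt{n/h_j}\big).
\]
\end{lemma}

\begin{proof}
Consider a large block $j$, and put
\[
h=h_j,\qquad z=\sqrt{h/n}=\Omega(n^{-0.11}),\qquad \ell=\eps h/2,\qquad R=\lceil z^2h/\log^3n\rceil .
\]
Let $t_1,\dots,t_R$ be the first $R$ free rounds $t\ge i_j$ in which the degrees are typical and $H(t)>h/2$. We set $t_r=\infty$ if there is no $r$th such round. These are stopping times. On $\cG$ they are all finite by Lemma~\ref{lem:rough}(b), and they lie in block $j$.

By Lemma~\ref{lem:markov}(a), Lemma~\ref{lem:dichotomy} applies to $G_{t_r}$ given $\cF_{t_r}$ whenever $t_r<\infty$. Call $r$ \emph{rich} if $G_{t_r}$ satisfies (ii), and \emph{exceptional} if it satisfies neither (i) nor (ii). Set
\[
D_r=\cyc(G_{t_r})+n^{0.21}\,\one\{r\text{ is exceptional}\},
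\]
and $D_r=0$ if $t_r=\infty$. Then $\EE[D_r\mid\cF_{i_j}]=O(1/z)$. On $\cG$ we have $\df(G_{t_r})\le n^{0.21}$, because the process itself finds a matching of $G_{t_r}$ that misses at most this many vertices. Together with \eqref{eq:tb}, this shows that on $\cG$
\begin{equation}\label{eq:notrich}
\df(G_{t_r})\le D_r+1/\eps\qquad\text{whenever $r$ is not rich.}
\end{equation}

To bound the number of rich indices, reveal the whole input, so that only the choices of the process remain random. Whether $r$ is rich is known before the edge of round $t_r$ is drawn. If it is, then this uniformly random edge is wasteful for an optimal barrier with probability at least $z^3n^{-0.003}/2$. A binomial variable with this success probability and $\lceil R/2\rceil$ trials has mean
\[
\Omega\big(z^7n^{0.997}/\log^3n\big)=\Omega\big(n^{0.227}/\log^3n\big).
\]
So wvhp either fewer than $R/2$ indices are rich, or more than $n^{0.21}$ rounds of the block choose such an edge. In the second case we sum Lemma~\ref{lem:monotone} over all rounds from $i_j$ to the end. Since $\Phi_\ell$ is nonnegative and vanishes on the empty graph, more than $n^{0.21}$ vertices are lost. This is impossible on $\cG$.

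Let $\cG'$ be the event that $\cG$ holds and that every large block has fewer than $R/2$ rich indices. There are $O(\log n)$ blocks, so $\cG'$ holds wvhp. Adding the edges chosen in rounds $i_j,\dots,t_r-1$ to a maximum matching of $G_{t_r}$ shows that $\df(G_{i_j})\le L_j+\df(G_{t_r})$. On $\cG'$ we average \eqref{eq:notrich} over the indices that are not rich, and obtain
\[
\df(G_{i_j})\le L_j+\frac1\eps+\frac2R\sum_{r=1}^RD_r .
\]
The claim now follows from Lemma~\ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is part of Lemma~\ref{lem:time}. It suffices to treat $G(n,m)$, uniformly for $m/n$ in a compact subset of $(0,\infty)$. Indeed, $G(n,c/n)$ has wvhp between $c_1n/4$ and $c_2n$ edges, and all quantities in the theorem are polynomially bounded.

Our random multigraph is simple with probability $\Omega(1)$. So we may bound expectations in the multigraph model, restricted to the event that the input is simple. The complement of $\cG'$ contributes $n^{-\omega(1)}$, and we assume from now on that $\cG'$ holds. If block $j$ contains $a_j$ mistakes, then counting vertices gives
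\begin{equation}\label{eq:aj}
2a_j=L_j+\df(G_{i_{j+1}})-\df(G_{i_j}).
\end{equation}

\smallskip\noindent
\emph{Proof of (c).} The last checkpoint is empty. Summing \eqref{eq:aj} and using Lemma~\ref{lem:rough}(a), we get $2\sum_ja_j\le\sum_jL_j\le n^{0.21}$.

\smallskip\noindent
\emph{Proof of (b).} A mistake $i$ with $e(G_i)\ge h$ lies in a block with $h_j\ge h$, and then $h_{j+1}\ge h/5$ by \eqref{eq:ratio}. By \eqref{eq:aj}, the number of these mistakes is at most
\[
\sum_{j:\ h_j\ge h/5}\big(L_j+\df(G_{i_j})\big).
\]
All blocks in this sum are large, and the condition $h_j\ge h/5$ is $\cF_{i_j}$-measurable. By Lemmas~\ref{lem:block} and~\ref{lem:def}, the expectation of the sum on $\cG'$ is
\[
O\Big(\EE\sum_{j:\ h_j\ge h/5}\sqrt{n/h_j}\Big)=O\big(\sqrt{n/h}\big),
\]
where the last step uses $h_{j+1}\le h_j/2$.

\smallskip\noindent
\emph{Proof of (a).} By Lemma~\ref{lem:time} we have to bound the sum of $e(G_i)$ over the mistakes. By (c), those with $e(G_i)<n^{0.78}$ contribute $O(n^{0.99})$ in expectation. By (b), those with $h\le e(G_i)<2h$ contribute $O(\sqrt{nh})$. Summing over the values $h=2^kn^{0.78}\le m$, $k\ge0$, gives $O(n)$.
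\end{proof}

\section{Examples and Applications}\label{sec:examples}

The proof used four properties of the random multigraph with $\Theta(n)$ edges. It satisfies \eqref{eq:start} wvhp, it is a configuration multigraph given its degrees, it satisfies the conclusion of Lemma~\ref{lem:theta}, and it is simple with probability $\Omega(1)$. The last property follows from the first two, because a configuration multigraph with $H\to\infty$ and $W_2=O(H)$ is simple with probability $\Omega(1)$~\cite{Jan}. We give two further models with these properties.

\subsection{Minimum Degree Two}

Fix $c>2$, and let $G$ be uniform among the graphs on $[n]$ with $\lfloor cn/2\rfloor$ edges and minimum degree at least two. The corresponding multigraph is uniform given its truncated degrees, so the proof of Lemma~\ref{lem:markov} applies without change. The conditioning argument in the proof of Lemma~\ref{lem:theta} gives \eqref{eq:start}, and Lemmas~\ref{lem:rates} and~\ref{lem:theta} then follow as before. Hence \Repair{} takes expected time $O(n)$ on $G$.

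Here $i_0=0$ and $h_0=\Theta(n)$, so Lemma~\ref{lem:def} also gives
\[
\EE\df(G)=O(1).
\]
This is a counterpart in expectation to the result of Frieze and Pittel~\cite{FP}, who determined the matching number of $G$ whp.

\subsection{Maximum Degree Three}

Fix $\delta>0$, and let $G$ be uniform among the graphs on $[n]$ with a given degree sequence, where all degrees are at most three and at least $\delta n$ of them equal three. Then \eqref{eq:start} holds, and throughout the process
\[
\theta=(q_2+2q_3)q_2\le(1+q_3)(1-q_3)=1-q_3^2 .
\]
By Lemma~\ref{lem:rates}, wvhp $q_3=\Omega(z)$ whenever $H\ge n^{0.6}$. The conclusion of Lemma~\ref{lem:theta} therefore holds, and \Repair{} takes expected time $O(n)$, with a constant that depends only on $\delta$. For cubic graphs, linear expected time was obtained with a different algorithm in~\cite{AF1}. The present argument allows arbitrary numbers of vertices of degrees one and two among the remaining vertices.

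\end{document}
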